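\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bd}[1]{\mathbf{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\Aa}{\tilde{\mathcal{A}}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Sf}{\mathfrak{S}}

\begin{document}

\title[A Uniform Local-Global Theorem]{A Uniform Local-Global Theorem for Integral Apollonian 3-Circle Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a density one theorem for the curvatures of Apollonian 3-circle packings which is uniform in the packing, holds inside every gap, and counts multiplicities. A gap whose sides have curvature at most $R$ misses $O(R^{\delta}N^{1-(\delta-1)/6+\epsilon})$ admissible integers up to $N$, where $\delta=1.3354\ldots$ is the dimension of the residual set. It follows that almost every integer $n$ occurs in every gap of size at most $n^{1/60}$ of every primitive packing for which it is admissible.
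\end{abstract}

\maketitle

\section{Introduction}

Three mutually tangent circles cut out two curvilinear triangles. If we place one circle in each triangle and iterate, we get an Apollonian packing. If instead we place three mutually tangent circles, each touching two sides, we get an \emph{Apollonian 3-packing}, also called an octahedral packing. Guettler and Mallows \cite{GM} found such packings in which all curvatures are integers. Let $\PC$ be one of them, and assume that it is \emph{primitive}, so that its curvatures have no common factor. An integer is \emph{admissible} if it is congruent to a curvature of $\PC$ modulo every $q$, and $A_\PC$ denotes the set of admissible integers. The following is known.\\

(1) \emph{Shifted quadratic forms}: Sarnak \cite{Sa} saw that in an Apollonian packing the circles touching a given circle are described by a shifted binary quadratic form. Bourgain and Fuchs \cite{BF} used many such forms at once to show that the curvatures have positive density.\\

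(2) \emph{The density one theorem}: Zhang \cite{Zh} proved that $A_\PC$ is a union of classes modulo 8, and that at most $O_\PC(N^{1-\eta})$ admissible integers up to $N$ fail to be curvatures, for some $\eta>0$. His proof follows that of Bourgain and Kontorovich \cite{BK} for Apollonian packings. Fuchs, Stange and Zhang \cite{FSZ} extended the theorem to a large class of Kleinian packings.\\

(3) \emph{Reciprocity obstructions}: The local-global conjecture of \cite{GLMWY} predicted only finitely many exceptions. Haag, Kertzer, Rickards and Stange \cite{HKRS} disproved it. Shi, Shi, Whitehead, Williams-Tracy and Zhang \cite{SSWWZ} did the same for Apollonian 3-packings, some of which contain no curvature $n^2$ or $2n^2$ and have $\gg N^{1/2}$ exceptions.\\

(4) \emph{The dimension}: The residual set of an Apollonian 3-packing has Hausdorff dimension $\delta=1.3354\ldots$. This value is certified by De Leo \cite[Theorem 13]{DL}, who uses the name separation-3 packing.\\

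The theorems in (2) treat one fixed packing as a whole. They do not say how large $N$ must be in terms of the packing, nor where the circles of curvature $n$ lie, and they give no value of $\eta$. In this paper we address these questions together.

A \emph{gap} of $\PC$ is a curvilinear triangle $G$ cut out by three mutually tangent circles of $\PC$. Its \emph{size} is the largest absolute value of the curvatures of its sides. Let $\mathcal N_G(n)$ be the number of circles of $\PC$ inside $G$ with curvature $n$. From now on we put
$$\eta=\frac{\delta-1}{6}=0.0559\ldots.$$

\begin{thm}[Uniform Density One Theorem]\label{main}
Let $\epsilon>0$. For every primitive integral Apollonian 3-packing $\PC$, every gap $G$ of $\PC$ of size $R$, and every $N\geq1$,
$$\#\{n\in A_\PC \mid 0<n\leq N,\ \mathcal N_G(n)\leq R^{-\delta}n^{\eta-\epsilon}\}\ll_\epsilon R^{\delta}N^{1-\eta+\epsilon}.$$
The implied constant depends only on $\epsilon$.
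\end{thm}

The proof uses only $1<\delta<\frac32$. The numerical exponents in the next two statements come from $\delta>\frac43$.

\begin{cor}\label{cor}\text{}\\
{\rm(1)} For a fixed packing $\PC$, all but $O_\PC(N^{17/18})$ admissible integers $0<n\leq N$ are curvatures of at least $n^{1/18}$ circles.\\
{\rm(2)} If $N\geq R^{24}$, then a gap of size $R$ misses $O(N^{1-c})$ admissible integers in $[1,N]$. Here $c>0$ and the implied constant are absolute.
\end{cor}

A power of $R$ is needed in (2). A gap whose three sides have curvature $\asymp R$ can have area $\ll R^{-2}$, and then it holds only $O(N^2/R^2)$ circles of curvature at most $N$. The uniformity also lets us treat all packings at the same time.

\begin{thm}[Simultaneous Density One Theorem]\label{simul}
There is an absolute $c>0$ such that all but $O(N^{1-c})$ positive integers $n\leq N$ have the following property. In every primitive integral Apollonian 3-packing for which $n$ is admissible, every gap of size at most $n^{1/60}$ contains a circle of curvature $n$.
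\end{thm}

In view of (3), the best bound one can hope for in a general fixed packing is $O(N^{1/2})$. We do not reach it.

As in \cite{BK,Zh}, we apply the circle method to the shifted forms attached to many circles of curvature $b\leq T$. In \cite{Zh} one has $T=N^{1/200}$, while we can take $T$ almost as large as $N^{1/6}$. Two changes make this possible. First, we regard all the forms with a given $b$ as a single modular form of level $8b^2$, and we bound the correlation between two values of $b$ by pairing with a Poincar\'e series. This way of treating shifted convolutions goes back to Selberg \cite{Se}, and our bound for the norm of the Poincar\'e series takes the place of a density theorem in the spirit of \cite{SX}. Second, we use the spectral gap of the thin group only for very small denominators. The other denominators in the singular series are handled by the geometry of numbers and by high moments, with an argument modelled on the fundamental lemma of Montgomery and Vaughan \cite{MV}. So the size of the spectral gap has no effect on $\eta$.\\

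\textbf{Plan for the paper}: In \S2 we study the symmetry group and the distribution of its orbits in residue classes. In \S3.1 we define the representation function, and in \S3.2 we compute its main term. The error terms are bounded in \S3.3 to \S3.5, and the results above are deduced in \S3.6.\\

\textbf{Notation}: We put $e(x)=e^{2\pi ix}$ and $e_q(x)=e(x/q)$. A primed sum runs over reduced residues, and $c_q(m)=\sum'_{r(q)}e_q(rm)$. The letter $p$ without a subscript is a prime, and $\chi=\left(\frac{-8}{\cdot}\right)$. Vectors carry the Euclidean norm and matrices the operator norm. Probability and expectation are $\PP$ and $\EE$. We write $A\prec B$ if $|A|\ll_\varepsilon N^{\varepsilon}B$ for every $\varepsilon>0$. Implied constants may depend on the parameters $\delta_1,\epsilon_1$ fixed below, but never on $\PC$ or $G$.

\section{Local Property}

\subsection{The Apollonian 3-Group and a Subgroup}

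We recall the setting of \cite{GM} and \cite[\S2]{Zh}. A \emph{sextuple} consists of the sides of a gap and the three circles placed in it. Label them $C_1,C_2,C_3,C_{1'},C_{2'},C_{3'}$, with $C_i$ disjoint from $C_{i'}$. Then $\kappa_i+\kappa_{i'}=2w$ is independent of $i$, and the \emph{quadruple} $\bd v=(\kappa_1,\kappa_2,\kappa_3,w)$ satisfies
\begin{equation}\label{cone}
Q(\bd v):=t_1^2+t_2^2+t_3^2-2w^2=0,\qquad t_i=\kappa_i-w .
\end{equation}
Let $\langle\cdot,\cdot\rangle$ be the bilinear form of $Q$. In a primitive packing, $\bd v$ is a primitive integer vector with $w>0$. Relabelling the circles acts on $\bd t=(t_1,t_2,t_3)$ by signed permutations.

Each $s\in\{\pm1\}^3$ selects three mutually tangent circles, of curvatures $w+s_it_i$, which bound one of the eight gaps left by the sextuple. Replacing the other three circles by the three placed in this gap gives the linear involution
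$$S_s:(\bd t,w)\mapsto(\bd t-2\Delta_s s,\ w+2\Delta_s),\qquad \Delta_s=\Delta_s(\bd v)=2w+s\cdot\bd t .$$
The replaced curvatures increase by $4\Delta_s$. The eight \emph{letters} $S_s$ generate the Apollonian 3-group $\Aa\subset O_Q(\ZZ)$. It is a free product of groups of order two, and it moves any one sextuple through all the sextuples of $\PC$. Along a reduced word the gaps that are entered are nested, so a replaced circle never returns.

By \eqref{cone} each $\Delta_s$ is even, so the six curvatures are constant modulo 8 along an orbit. Hence every admissible integer is congruent modulo 8 to a curvature of any given sextuple. Reducing \eqref{cone} modulo 4 shows that $w$ and exactly two of the $t_i$ are odd. So every circle of a sextuple touches another one whose curvature has the opposite parity.

\begin{lem}\label{mono}
Suppose $\bd v\in\RR^4$ satisfies $\Delta_s+\Delta_{s'}\geq0$ for all $s\neq s'$. Consider the reduced words $\gamma=S_{s_k}\cdots S_{s_1}$ with $\Delta_{s_1}(\bd v)>0$.\\
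{\rm(1)} At each step $w$ and the three replaced curvatures increase strictly, and distinct words give distinct vectors $\gamma\bd v$.\\
{\rm(2)} Every quadruple of $\PC$ satisfies the hypothesis, and in this case all the new curvatures are positive.
\end{lem}

\begin{proof}
We have $\Delta_{s'}(S_s\bd v)=\Delta_{s'}+(4-2s\cdot s')\Delta_s$. If $\Delta_s>0$, this equals $-\Delta_s$ for $s'=s$ and is at least $\Delta_s$ otherwise. So the hypothesis persists, every step has positive $\Delta$, and $s_k$ is the only $s$ with $\Delta_s(\gamma\bd v)<0$. We can therefore recover the letters one at a time, stopping when $w$ returns to its initial value. This proves (1).

For a quadruple, $|\bd t|=\sqrt2w$ gives $|t_i|+|t_j|\leq2w$ for $i\neq j$, which implies the hypothesis. After the step $S_s$ we have $s\cdot\bd t<-2w$. This forces $s_it_i<0$ for each $i$, so the new curvatures $w-s_it_i$ are positive.
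\end{proof}

Let $\Hc$ be the subgroup generated by the four letters which keep $C_2$. To $\bd v=(a,b,c,w)$ we attach, as in \cite[Theorem 3.1]{Zh}, the form
$$f_{\bd v}(x,y)=Ax^2+2Bxy+Cy^2,\qquad A=a+b,\quad B=c-w,\quad C=b-a+2w .$$
Equation \eqref{cone} says that $AC-B^2=2b^2$. By a \emph{class} of forms we mean a $GL(2,\ZZ)$-class.

\begin{lem}\label{forms}
Let $\bd v$ be a quadruple of $\PC$ with $b>0$ and $a+b$ odd.\\
{\rm(1)} The form $f_{\bd v}$ is primitive and positive definite, of discriminant $-8b^2$.\\
{\rm(2)} If $(x,y)=1$ and $f_{\bd v}(x,y)$ is odd, then $f_{\bd v}(x,y)-b$ is the curvature of a circle of $\PC$ touching $C_2$.\\
{\rm(3)} The quadruples of this kind whose form lies in a given class fall into $O(1)$ orbits of $\Hc$.
\end{lem}

\begin{proof}
We have $A+C>0$, and $A$ is odd. An odd prime dividing $A,B,C$ would divide $b$, and then all of $\bd v$. This gives (1). A direct calculation shows that the generators of $\Hc$ act on $f_{\bd v}$ by the substitutions
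\begin{equation}\label{subst}
(x,y)\mapsto(-x\pm2y,\ y),\qquad (x,y)\mapsto(x,\ \pm2x-y).
\end{equation}
These are the reflections in the sides of the ideal quadrilateral with vertices $\infty,1,0,-1$. They generate a subgroup of finite index in $PGL(2,\ZZ)$, which gives (3). Every cusp is equivalent under this subgroup to one of the four vertices. As $f_{\bd v}(1,\pm1)$ is even, an odd primitive value of $f_{\bd v}$ equals $f_{h\bd v}(1,0)$ or $f_{h\bd v}(0,1)$ for some $h\in\Hc$. These two numbers are $\kappa_1+b$ and $\kappa_{1'}+b$ for the sextuple $h\bd v$, which gives (2).
\end{proof}

\subsection{Small Moduli}

For odd $p$, let $V_p$ be the set of nonzero solutions of $Q=0$ over $\mathbb F_p$. For odd squarefree $k$, let $V_k=\prod_{p|k}V_p$.

\begin{lem}\label{trans}
The group $\Aa$ acts transitively on $V_k$.
\end{lem}

\begin{proof}
Products of the substitutions \eqref{subst} give $(x+4y,y)$ and $(x,y+4x)$. Their powers with exponent $k/p$ generate $SL(2,\mathbb F_p)$ and act trivially modulo $k/p$. The same holds with the roles of $C_1$ and $C_2$ exchanged. So it is enough to show that these two copies of $SL(2,\mathbb F_p)$ together act transitively on $V_p$.

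Binary forms over $\mathbb F_p$ with the same nonzero determinant are $SL(2,\mathbb F_p)$-equivalent. Hence each of the sets $\{b=b_0\}$ and $\{a=a_0\}$, with $a_0b_0\neq0$, lies in one orbit. These two sets meet if $a_0+b_0\neq0$. If $p=3$ they always meet, because the forms are then isotropic. For $p\geq5$ we can link $b_0$ and $b_0'$ through any $a_0\notin\{0,-b_0,-b_0'\}$. So all vectors with $a\neq0$ or $b\neq0$ lie in one orbit. Finally, if $b=0$ then $f_{\bd v}\neq0$, and we can move $\bd v$ to a vector with $a=A\neq0$.
\end{proof}

Salehi Golsefidy and Varj\'u \cite[Theorem 1]{SGV} proved the following: if the Zariski closure of a finitely generated subgroup of $GL(d,\ZZ)$ has perfect identity component, then its Cayley graphs modulo squarefree integers are expanders. This applies to $\Aa$, which is Zariski dense in $O_Q$; see also \cite[\S2]{Zh}. Let $\tau$ be a product of $\ell_0$ independent factors, each equal to the identity with probability $\frac12$ and to each letter with probability $\frac1{16}$. By Lemma \ref{trans} and Cauchy's inequality, there is an absolute $\lambda\in[\frac12,1)$ such that
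\begin{equation}\label{mix}
\sum_{\bd v'\in V_k}\Big|\PP(\tau\bd v=\bd v')-\frac1{|V_k|}\Big|\leq k^2\lambda^{\ell_0}\qquad(\bd v\in V_k).
\end{equation}

\subsection{Large Moduli}

Fix $\delta_1\in(1,\delta)$.

\begin{lem}\label{semi}
There are $\rho>1$ and a set $\Sigma$ of at least $\rho^{\delta_1}$ reduced words of norm at most $\rho$, with the following properties. No word of $\Sigma$ is a prefix of another, all of them begin with one letter $S'\notin\Hc$, and all of them end with one letter $S''\neq S'$.
\end{lem}

\begin{proof}
The group $\Aa$ is geometrically finite, so its critical exponent is $\delta$ by Sullivan's theorem \cite{Su}. Hence $\rho_0^{-\delta_1}\#\{\gamma:\|\gamma\|\leq\rho_0\}$ is unbounded as $\rho_0\to\infty$. Prefixing $S'$ where necessary, we get a set $W$ of at least half as many words, all beginning with $S'$ and of norm $O(\rho_0)$. Adjoin to $W$ the seven one-letter extensions on the right of each of its words, and order the resulting set by prefixes. It is a forest in which every word of $W$ has at least two children, so it has at least $|W|$ leaves. Append $S''$ to those leaves which do not end with it. For a suitable large $\rho_0$ this gives $\Sigma$.
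\end{proof}

Products of words from $\Sigma$ are reduced. The $|\Sigma|^i$ products of $i$ such words are distinct, and they lie in distinct cosets $\Hc\gamma$. The next lemma is uniform in $\bd v$, and this is the source of the uniformity in Theorem \ref{main}.

\begin{lem}\label{noncon}
Let $\sigma_1,\dots,\sigma_\ell$ be independent and uniform in $\Sigma$. For every primitive $\bd v\in\ZZ^4$, every $d\geq1$ and every $j$,
$$\PP\big(\kappa_2(\sigma_1\cdots\sigma_\ell\bd v)\equiv j\ (\mathrm{mod}\ d)\big)\ll_\varepsilon d^{\varepsilon}\min(d^{1/2},\rho^\ell)^{1-\delta_1}.$$
\end{lem}

\begin{proof}
Let $\bd v_0=(1,-1,1,1)$, so that $Q(\bd v_0)=2$ and $\langle\bd v_0,\cdot\rangle=-2\kappa_2(\cdot)$. We have $\Delta_s(\bd v_0)=0$ for the letters in $\Hc$, and $\Delta_s(\bd v_0)=4$ for the others. So $\Hc$ fixes $\bd v_0$, and Lemma \ref{mono} gives $\kappa_2(\gamma\bd v_0)>-1$ for $\gamma\notin\Hc$. Therefore
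\begin{equation}\label{noline}
\langle\gamma^{-1}\bd v_0,\gamma'^{-1}\bd v_0\rangle<2\qquad\text{if }\Hc\gamma\neq\Hc\gamma'.
\end{equation}

Take the largest $i\leq\ell$ with $D:=\rho^i\leq d^{1/2}$, and fix $\bd v'=\sigma_{i+1}\cdots\sigma_\ell\bd v$. The vectors $\bd y=(\sigma_1\cdots\sigma_i)^{-1}\bd v_0$ have norm $O(D)$ and lie on the quadric $Q=2$. By \eqref{noline} there are at least $D^{\delta_1}$ of them, and no two lie on a line contained in the quadric. It suffices to show that $O(d^\varepsilon D)$ of them satisfy $\langle\bd y,\bd v'\rangle\equiv-2j\pmod d$.

This congruence defines a coset of a lattice of index $\asymp d$. Choose a reduced basis $z_1,\dots,z_4$ of the lattice, in order of increasing length. Then $\prod|z_\alpha|\asymp d$, and a lattice vector of norm $O(D)$ has coordinates $O(D/|z_\alpha|)$. We claim that, possibly after replacing $z_3$ by $z_2+z_3$, two basis vectors with product of lengths $O(d^{1/2})$ span a plane on which $Q$ is nondegenerate. This is clear if $z_1$ spans such a plane with one of $z_2,z_3,z_2+z_3$. Otherwise $Q(z_1)Q(z)=\langle z_1,z\rangle^2$ for all $z$ in the span of $z_2,z_3$. Since $Q$ has no totally isotropic plane, this forces $Q(z_1)=0$ and $z_2,z_3\perp z_1$. Then both of the pairs $z_1,z_4$ and $z_2,z_3$ span nondegenerate planes, and one of them will do.

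Our vectors thus lie in $O(D+D^2d^{-1/2})=O(D)$ translates of this plane. On each translate, completing squares turns $Q=2$ into an equation $x^2-Ey^2=E'$ with $E\neq0$, in which all quantities are integers of size $d^{O(1)}$. If $E'\neq0$, the divisor bound gives $O(d^\varepsilon)$ solutions. If $E'=0$, the real solutions form a point or two lines, which contain at most two of our vectors.
\end{proof}

\section{Circle Method}

\subsection{Setup of the circle method}

Let $\bd r$ be the quadruple of the sextuple formed by the sides of $G$ and the circles placed in $G$. By \eqref{cone} we have $\|\bd r\|\ll R$. After relabelling, it is enough to consider integers $n\equiv\kappa_1(\bd r)\pmod 8$, and we may assume that $\kappa_1(\bd r)+\kappa_2(\bd r)$ is odd. We work in the range $N<n\leq2N$ with $N$ large. Fix a small $\epsilon_1>0$ and put
$$T=N^{\frac16-\epsilon_1},\qquad U=T^{\frac12}.$$

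Seven of the eight gaps left by the sextuple lie in $G$. Since $\Delta_s+\Delta_{-s}=4w>0$, one of these seven has $\Delta_s(\bd r)>0$. Call its letter $S_0$. Choose letters $S_1,S_2,S_3$ so that $S_0,\dots,S_3$ are distinct and $S_3\neq S''$. Let $\tau$ be as in \eqref{mix}, and put
$$\omega=(S_3S_2)^{\ell_0}\,\tau\,(S_1S_0)^{\ell_0},\qquad K_0=\lambda^{-\ell_0/4}.$$
Here $\ell_0=\lfloor c_0\epsilon_1\log N\rfloor$, where the absolute constant $c_0>0$ is so small that $\|\omega\|\leq N^{\epsilon_1}$ and $K_0\leq N^{\epsilon_1}$. The word $\tau$ cancels at most $\ell_0$ letters, so the reduced form of $\omega$ begins with $S_3$ and ends with $S_0$.

Let $\ell$ be the largest integer with $\rho^\ell N^{\epsilon_1}\|\bd r\|\leq T$, and put
\begin{equation}\label{M}
M=\rho^{\ell\delta_1}/T\gg T^{\delta_1-1}(RN^{\epsilon_1})^{-\delta_1}.
\end{equation}
We shall show that the number of exceptions is $\prec N/M$. So we may assume $M\geq1$, and then $\ell\geq1$. Note that $M\leq T^{\delta_1-1}\leq U$. Our ensemble is the random quadruple
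$$\bd u=\sigma_1\cdots\sigma_\ell\,\omega\,\bd r,\qquad b=\kappa_2(\bd u),\qquad f=f_{\bd u},$$
where the $\sigma_i$ are uniform in $\Sigma$ and all choices are independent. Let $\Pi(d)=\max_j\PP(b\equiv j\bmod d)$.

\begin{lem}\label{ens}\text{}\\
{\rm(1)} The circle $C_2$ of $\bd u$ lies inside $G$, and $1\leq b\leq T$.\\
{\rm(2)} The form $f$ lies in any given class with probability $O(1/(TM))$.\\
{\rm(3)} We have $\Pi(d)\prec d^{(1-\delta_1)/2}+M^{-1}$ for all $d$, and $\Pi(d)\prec M^{-1}$ for $d>T$.
\end{lem}

\begin{proof}
The reduced word defining $\bd u$ ends with $S_0$ and begins with $S'\notin\Hc$, so (1) follows from Lemma \ref{mono}. For fixed $\omega$, the injectivity in that lemma shows that the $|\Sigma|^\ell\geq TM$ values of $\bd u$ lie in distinct $\Hc$-orbits. So (2) follows from Lemma \ref{forms}(3). For $d\leq 2T^2$ the first bound in (3) follows from Lemma \ref{noncon}, since $\rho^{\ell(1-\delta_1)}\leq M^{-1}$. For $d>T$ we have $\Pi(d)=\max_j\PP(b=j)=\Pi(\lceil T^2\rceil)\prec M^{-1}$.
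\end{proof}

Let $r_f(m)$ be the number of $\bd x\in\ZZ^2$ with $f(\bd x)=m$, and let $\tilde r_f(m)=\frac{\sqrt2\,b}{\pi}r_f(m)$, which has mean one. For $(r,q)=1$ put
$$G_f(r,q,\xi)=\frac1{q^2}\sum_{\bd x\,(q)}e_q(rf(\bd x)+\xi\cdot\bd x),\qquad G_f(r,q)=G_f(r,q,0).$$
The matrix of $f$ has elementary divisors $1$ and $2b^2$, so squaring the sum gives
\begin{equation}\label{gauss}
G_f(r,q,\xi)\ll (q,b^2)^{1/2}q^{-1}.
\end{equation}
The truncated singular series of $f$ is
$$\Sf_f(m)=\sum_{q\leq T}A_f(q,m),\qquad A_f(q,m)=\sideset{}{'}\sum_{r(q)}G_f(r,q)e_q(-rm).$$
With the weight $\nu(b)=\prod_{p|b,\,p>2}(1+1/p)$, we define the representation function
$$\Rc(n)=\EE\Big[\nu(b)\,\bd 1_{(n,b)=1}\sum_{u^2|n+b}\mu(u)\,\tilde r_f\Big(\frac{n+b}{u^2}\Big)\Big].$$
The sum over $u$ detects the primitive representations of the odd number $n+b$. Let $\Rc^U(n)$ be the same expression restricted to $u\leq U$. Let $\Mc(n)$ be obtained from $\Rc^U(n)$ by replacing $\tilde r_f$ with $\Sf_f$.

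A plane lattice of covolume $V$ whose nonzero vectors have length at least $d$ has
\begin{equation}\label{count}
O(Z/V+Z^{1/2}/d)
\end{equation}
nonzero vectors of length at most $Z^{1/2}$. Hence
\begin{equation}\label{tail}
\sum_{N<n\leq2N}|\Rc(n)-\Rc^U(n)|\prec\sum_{U<u\leq\sqrt{3N}}\Big(\frac N{u^2}+\frac{TN^{1/2}}u\Big)\prec\frac NM .
\end{equation}
It remains to show that $\Mc(n)$ is usually large, and that $\Rc^U-\Mc$ is small in $\ell^2$.

\subsection{Major Arc Analysis}

We say that a function of $n$ has \emph{denominator} $k$ if it is a linear combination of the $e_k(rn)$ with $(r,k)=1$. We first split $\Mc$ according to denominators. Fix $\bd u$ and write $m=n+b$. The sum $A_f(q,m)$ is multiplicative in $q$, it is unchanged if $m$ is multiplied by the square of a unit, and
$$\sum_{i\leq j}A_f(p^i,m)=p^{-j}\#\{\bd x\bmod p^j: f(\bd x)\equiv m\}.$$

At the prime 2 we use $Af=(Ax+By)^2+2b^2y^2$ and $m/u^2\equiv A\pmod8$. It follows that $\alpha_i=A_f(2^i,m/u^2)$ is independent of $n$ and $u$, and vanishes for $i>3$. The sum $\alpha=\sum\alpha_i$ is 2 if $b$ is odd and 4 if $b$ is even, so it does not depend on $\bd u$. Thus
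\begin{equation}\label{euler}
\Mc(n)=\EE\Big[\nu(b)\sum_{\substack{u\leq U\\ u\text{ odd}}}\mu(u)\sum_{\substack{2^iq\leq T\\ q\text{ odd}}}\alpha_i\prod_{p>2}\phi_p^{v_p(u),v_p(q)}(m)\Big],
\end{equation}
with the following local factors. If $p\nmid b$, then $G_f(r,p^j)=\chi(p)^jp^{-j}$, and so
$$\phi_p^{0,j}=\frac{\chi(p)^j}{p^{j}}c_{p^j},\qquad \phi_p^{1,0}=\frac{1+c_p+c_{p^2}}{p^2},\qquad \phi_p^{1,j}=\frac{\chi(p)^j}{p^{j+2}}c_{p^{j+2}}\quad(j\geq1).$$
If $p|b$, the factors include the condition $p\nmid m$. Let $a_p$ be any value of $f$ prime to $p$. By Hensel's lemma the only nonzero factors are
$$\phi_p^{0,0}(m)=1-\frac{1+c_p(m)}p,\qquad\phi_p^{0,1}(m)=\Big(\frac{a_pm}p\Big).$$

The right side of \eqref{euler} makes sense for all $n\in\ZZ$. Let $\Mc_k(n)$ be its part of denominator $k$. This is real, and it vanishes unless $k$ is odd and $k\leq T\cdot U^2\cdot T=T^3$. Write $k=k_1k_2$, where $k_1$ is composed of primes dividing $b$ and $(k_2,b)=1$. We sum the absolute values of the local components and use $|c_{p^j}(m)|\leq(p^j,m)$. Each odd prime not dividing $k$ contributes at most $1+p^{-2}$, and we obtain
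\begin{equation}\label{comp}
\Mc_k(n)\prec\EE\Big[\bd 1_{k_1|b}\,\frac{(k_2,n+b)}{k_2}\Big].
\end{equation}

\begin{lem}\label{major}
For $N<n\leq2N$ we have $\sum_{k\leq K_0}\Mc_k(n)\gg(\log\log N)^{-2}$.
\end{lem}

\begin{proof}
Only terms with $q|k$ contribute to $\Mc_k$, so the condition $2^iq\leq T$ is automatic. Write $u=u_1u_2$ with $u_1|k$ and $(u_2,k)=1$. The factor $u_2$ enters with weight at most $u_2^{-2}$, so removing the condition $u\leq U$ changes $\Mc_k$ by $\prec k/U$. The sum then factors over primes. Including $\nu(b)$, the factor at $p$ is $(1-p^{-2})(1+\psi_p)$, where
$$\psi_p=\frac{\chi(p)c_p(n+b)}{p+\chi(p)}\quad(p\nmid b),\qquad \psi_p=\frac{p\left(\frac{a_pn}{p}\right)-c_p(n)}{p-1}\quad(p|b).$$
Here $\psi_p$ has denominator $p$, depends only on $n$ and $\bd u$ modulo $p$, and satisfies $|\psi_p|\leq2$. So for odd $k\leq K_0$,
$$\Mc_k(n)-\frac{8\alpha}{\pi^2}\mu(k)^2\,\EE\prod_{p|k}\psi_p\prec\frac kU .$$

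We now average $\psi_p$ over $V_p$. For each $b\neq0$ there are $p^2+\chi(p)p$ forms of determinant $2b^2$, and together these vectors contribute $-\chi(p)pc_p(n)$. For $b=0$ there are $p^2-1$ forms. Their Legendre symbols cancel, and they contribute $-(p+1)c_p(n)$. So the average is $-\lambda_pc_p(n)$, where
$$\lambda_p=\frac{g_p}{(p-1)(p^2+g_p)}\ll p^{-2},\qquad g_p=(1+\chi(p))p+1 .$$
We apply \eqref{mix} and then complete the sum over $k$. This gives
$$\sum_{k\leq K_0}\Mc_k(n)-\frac{8\alpha}{\pi^2}\prod_{p>2}(1-\lambda_pc_p(n))\prec\frac{K_0^2}U+K_0^3\lambda^{\ell_0}+\frac1{K_0}\ll\frac1{K_0}.$$
The factor at $p$ exceeds 1 if $p\nmid n$, and equals $p^2/(p^2+g_p)\geq(1+1/p)^{-2}$ if $p|n$. Since $K_0$ exceeds a fixed positive power of $N$, the lemma follows.
\end{proof}

\subsection{Minor Arc Analysis I}

Here we treat the remaining denominators in $\Mc$. Put $Z_K(n)=\sum_{K<k\leq2K}\Mc_k(n)$.

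\begin{lem}\label{moments}
For $K_0\leq K\leq T^3$, the number of $n\in(N,2N]$ with $|Z_K(n)|>(\log N)^{-2}$ is $\prec N/M$.
\end{lem}

\begin{proof}
For $1\leq n\leq3N$, the bound \eqref{comp} gives
$$\sum_{K<k\leq2K}|\Mc_k(n)|\prec1,\qquad \Mc_k(n)\prec\max_{d|k}\frac dk\,\Pi(d).$$
For the first bound we sum over $k_1|b$ and over $k_2$. For the second, we note that the values of $k_1$ and $(k_2,n+b)$ determine $b$ modulo their product. By Lemma \ref{ens}(3),
\begin{equation}\label{sq}
\sum_{K<k\leq2K}\Mc_k(n)^2\prec\beta:=\begin{cases}K^{(1-\delta_1)/2}+M^{-1}&\text{if }K<T^{3/2},\\ M^{-1}&\text{if }K\geq T^{3/2}.\end{cases}
\end{equation}
In the second case we used $d/k\leq T^{-1/2}\leq M^{-1}$ for $d\leq T$.

If $K\geq T^{3/2}$, let $j=1$. Otherwise let $j$ be the least integer with $K^j\geq T^2$. In both cases $j=O(1)$, $K^j\leq T^3$ and $\beta^j\ll M^{-1}$. Take a smooth $W\geq\bd 1_{[1,2]}$ supported in $[\frac12,3]$, and expand $\sum_nW(n/N)Z_K(n)^{2j}$ as a sum over tuples $(k_1,\dots,k_{2j})$.

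Suppose that some prime power divides exactly one $k_i$. Then every frequency of $\prod_i\Mc_{k_i}$ is at distance at least $(2K)^{-2j}\gg N^{6\epsilon_1-1}$ from $\ZZ$. By Poisson summation such tuples contribute $O(1)$ in total.

For any other tuple, and for a nonempty $I\subset\{1,\dots,2j\}$, let $d_I$ be the product of $p$ over all prime powers $p^e$ with $\{i:p^e|k_i\}=I$. Then $k_i=\prod_{I\ni i}d_I$, and only sets with $|I|\geq2$ matter. For such $I$ and nonnegative sequences $a_i$ we have $\sum_d\prod_{i\in I}a_i(d)\leq\prod_{i\in I}\|a_i\|_2$. We apply this to each variable $d_I$ in turn. By the divisor bound, for fixed $n$ these tuples contribute
$$\prec\Big(\sum_{K<k\leq2K}\Mc_k(n)^2\Big)^j\prec M^{-1}.$$
So the moment is $\prec N/M$, and the lemma follows from Markov's inequality.
\end{proof}

\subsection{Minor Arc Analysis II}

We now show that forms of different discriminants are nearly orthogonal, whatever their weights and shifts. Let $\Cl(b)$ be the set of classes of primitive positive forms of discriminant $-8b^2$. The class number formula gives $|\Cl(b)|\prec b$ for $b\leq T$.

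Let $T^4\leq X\leq N$ and $1\leq H\leq T$. Let $\mathcal B$ be a set of integers in $[1,T]$, with \emph{distinct} integer shifts $h_b\in[0,H]$ for $b\in\mathcal B$. Give each $f\in\Cl(b)$ a weight $p_f\geq0$, and put
$$P_b=\sum_{f\in\Cl(b)}p_f,\qquad W_b=b\sum_{f\in\Cl(b)}p_f^2,\qquad \varrho_b(m)=\sum_{f\in\Cl(b)}p_fr_f(m).$$
Then $P_b^2\prec W_b$. The first lemma is close to the counting arguments in \cite[\S3.5]{Zh}.

\begin{lem}\label{energy}
For $Z>0$ we have $\sum_{1\leq m\leq Z}\varrho_b(m)^2\ll_\varepsilon(bZ)^\varepsilon(Z/b+Z^{1/2})W_b/b$.
\end{lem}

\begin{proof}
A primitive representation of $m$ gives a root of $B^2\equiv-2b^2\pmod m$. The root determines the class, and it determines the representation up to $O(1)$ choices. Counting roots, and summing over the square divisors of $m$, we get
$$\sum_{f\in\Cl(b)}r_f(m)\ll m^\varepsilon\max\{d: d|b,\ d^2|m\}.$$
By Cauchy's inequality, the sum in the lemma is
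$$\ll Z^\varepsilon\sum_fp_f^2\sum_{d|b}d\,\#\{\bd x\neq0:\ d^2|f(\bd x),\ f(\bd x)\leq Z\}.$$
Choose $f$ in its class with $(A,2b)=1$. Then $d^2|f(x,y)$ if and only if $d|Ax+By$. This is a sublattice of index $d$, and $f\geq d^2$ on its nonzero vectors. By \eqref{count}, the last count is $O(Z/(bd)+Z^{1/2}/d)$.
\end{proof}

Put $L_b=8b^2$. The theta series
$$\Theta_b(z)=\sum_{f\in\Cl(b)}p_f\sum_{m\geq0}\tilde r_f(m)e(mz)\qquad(z=x+iy\in\HH)$$
is modular of weight one on $\Gamma_0(L_b)$, with character $\chi$ \cite[Chapter 10]{Iw}. Let $g=\left(\begin{smallmatrix}r&*\\ q&r'\end{smallmatrix}\right)\in SL(2,\ZZ)$ with $q\geq1$, and let $z=g\zeta$. Poisson summation modulo $q$ gives
\begin{equation}\label{poisson}
\Theta_b(z)=\frac{i}{2\pi(z-r/q)}\sum_fp_f\sum_{\xi\in\ZZ^2}G_f(r,q,\xi)\,e\Big(\frac{f(\xi_2,-\xi_1)}{L_b}\Big(\zeta+\frac{r'}q\Big)\Big).
\end{equation}
Let $\Theta_{b,g}(\zeta)$ be the function $(q\zeta+r')^{-1}\Theta_b(g\zeta)$ with its constant term removed. Since $z-r/q=-1/(q(q\zeta+r'))$, we see from \eqref{gauss} that
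\begin{equation}\label{coef}
\Theta_{b,g}(\zeta)=\sum_{m\geq1}a_g(m)e(m\zeta/L_b),\qquad a_g(m)\ll(q,L_b)^{1/2}\varrho_b(m).
\end{equation}

Let $\mathcal D$ be the standard fundamental domain of $SL(2,\ZZ)$. For $z\in g\mathcal D$, let $\Theta_b^0(z)$ be the contribution of the constant term at the cusp $g\infty$. When $q\geq1$ this is the term $\xi=0$ of \eqref{poisson}. Define
$$F_b(z)=y^{1/2}\big(\Theta_b(z)-\Theta_b^0(z)\big).$$
For $\zeta\in\mathcal D$ we have $F_b\overline{F_{b'}}(g\zeta)=\Im(\zeta)\,\Theta_{b,g}(\zeta)\overline{\Theta_{b',g}(\zeta)}$. The two characters agree, so this product is invariant under $\Gamma_0(L)$, where $L$ is the least common multiple of $L_b$ and $L_{b'}$.

\begin{lem}\label{norm}
With $d\mu=dx\,dy/y^2$, we have
$$\int_{\Gamma_0(L)\backslash\HH}|F_bF_{b'}|^2d\mu\prec(bb')^2W_bW_{b'}.$$
\end{lem}

\begin{proof}
Let $E_b(\zeta)=\sum_g|\Theta_{b,g}(\zeta)|^2$, where $g$ runs over $\Gamma_0(L_b)\backslash SL(2,\ZZ)$. This function is subharmonic. It has period 1, because translation permutes the cosets. Let $\zeta\in\mathcal D$ and $y_0=\Im\zeta$. Then $E_b(\zeta)$ is bounded by a constant times the mean of $E_b$ over the unit square centred at $\zeta$. By periodicity we may take the horizontal mean over an interval of length $L_b$ instead. Parseval's identity and \eqref{coef} then give
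$$E_b(\zeta)\ll e^{-y_0/L_b}\sum_g(q,L_b)\sum_{m\geq1}\varrho_b(m)^2e^{-my_0/L_b}.$$
Here $\sum_g(q,L_b)\leq\sum_{d|L_b}d\,[\Gamma_0(d):\Gamma_0(L_b)]\prec b^2$. By Lemma \ref{energy} and partial summation, the sum over $m$ is $\prec y_0^{-1/2}W_b$. Hence
$$E_b(\zeta)\prec b^2W_b\,y_0^{-1/2}e^{-y_0/L_b}.$$
Since $\Gamma_0(L)=\Gamma_0(L_b)\cap\Gamma_0(L_{b'})$, a coset of $\Gamma_0(L)$ is determined by the two cosets containing it. So the integral is at most $\int_{\mathcal D}y_0^2E_bE_{b'}\,d\mu$, and the lemma follows.
\end{proof}

\begin{lem}\label{orth}
We have
$$\int_{1/X}^{2/X}\int_0^1\Big|\sum_{b\in\mathcal B}e(-h_bz)F_b(z)\Big|^2d\mu\prec(X+X^{1/2}T^2H)\sum_bW_b .$$
\end{lem}

\begin{proof}
Expand the square, and call the terms $I(b,b')$. Let $y\in[1/X,2/X]$. By Lemma \ref{energy},
$$\int_0^1|\Theta_b|^2dx\prec b^2P_b^2+(X+bX^{1/2})W_b\prec XW_b.$$
If $z\in g\mathcal D$, then $\Im\zeta=y/(q|z-r/q|)^2\geq\sqrt3/2$, so $q\leq2X^{1/2}$. By \eqref{gauss},
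$$\int_0^1|\Theta_b^0|^2dx\ll XP_b^2\sum_{q\leq2X^{1/2}}\frac{(q,b^2)}q\prec XW_b.$$
Hence $I(b,b)\prec XW_b$.

Now let $b\neq b'$, and put $h=h_{b'}-h_b$, so that $0<|h|\leq H$. Let $\Psi(y)=e^{2\pi(h_b+h_{b'})y}$ on $[1/X,2/X]$ and $\Psi=0$ elsewhere. Then $\Psi\ll1$. Folding the integral gives
$$I(b,b')=\int_{\Gamma_0(L)\backslash\HH}F_b\overline{F_{b'}}\,\mathcal U\,d\mu,\qquad \mathcal U(z)=\sum_{g\in\Gamma_\infty\backslash\Gamma_0(L)}\Psi(\Im gz)\,e(h\Re gz).$$
To compute the norm of $\mathcal U$, we unfold one copy and arrange the other by double cosets. With $\mathrm{Kl}(h;c)=\sum'_{r(c)}e_c(h(r+\bar r))$, we obtain
$$\|\mathcal U\|_2^2=\int\Psi^2\frac{dy}{y^2}+\sum_{\substack{c>0\\ L|c}}\mathrm{Kl}(h;c)\int_\HH\Psi(y)\Psi\Big(\frac y{c^2|z|^2}\Big)e\Big(-hx-\frac{hx}{c^2|z|^2}\Big)d\mu .$$
The last integrand vanishes unless $|z|\leq\sqrt2/c$. So only $c\leq2X$ contribute, and each integral is $O(X/c)$. Weil's bound \cite[Corollary 11.12]{IK} gives $\mathrm{Kl}(h;c)\prec(h,c)^{1/2}c^{1/2}$. Therefore
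$$\|\mathcal U\|_2^2\prec X+X^{3/2}H^{1/2}L^{-1}.$$
Since $L^{1/2}\geq bb'/(b,b')$, Cauchy's inequality and Lemma \ref{norm} give
$$I(b,b')\prec\big(X^{1/2}T^2+X^{3/4}H^{1/4}(b,b')\big)(W_bW_{b'})^{1/2}.$$
Now $|\mathcal B|\leq2H$ and $\sum_{b'\leq T}(b,b')\prec T$. So the terms $b\neq b'$ contribute
$$\prec(X^{1/2}T^2H+X^{3/4}TH^{1/4})\sum_bW_b.$$
The second summand is at most the geometric mean of $X$ and $X^{1/2}T^2H$.
\end{proof}

\subsection{Minor Arc Analysis III}

We keep the notation of \S3.4, and turn Lemma \ref{orth} into a bound for the variance.

\begin{prop}\label{var}
We have
$$\sum_{X<n\leq3X}\Big|\sum_{b\in\mathcal B}\sum_{f\in\Cl(b)}p_f\,(\tilde r_f-\Sf_f)(n+h_b)\Big|^2\prec(X+X^{1/2}T^2H)\sum_bW_b .$$
\end{prop}

\begin{proof}
Denote the right side by $\mathcal W$. Put $\Phi=\sum_be(-h_bz)\Theta_b$ and $\Phi^0=\sum_be(-h_bz)\Theta_b^0$. By Lemma \ref{orth} we can fix $y\in[1/X,2/X]$ such that $\int_0^1|\Phi-\Phi^0|^2dx\prec\mathcal W$. If $z\in g\mathcal D$ and $g\infty=r/q$, write $z=r/q+z'$. Then
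\begin{equation}\label{phi0}
\Phi^0(z)=\frac{i\,\mathfrak g_q(r,z')}{2\pi z'},\qquad \mathfrak g_q(r,z')=\sum_{b,f}p_f\,e(-h_bz')\,e_q(-h_br)\,G_f(r,q).
\end{equation}

Choose each $f$ in its class with $(A,q)=1$. Modulo $q$ it is then equivalent to $Ax^2+2b^2\bar Ay^2$. The function $G_f(\cdot,q)$ depends on these two coefficients only up to squares of units, so there are $\prec1$ such functions. We separate them by Cauchy's inequality, and then use \eqref{gauss} and orthogonality modulo $q$. This gives
\begin{equation}\label{gq}
\sideset{}{'}\sum_{r(q)}|\mathfrak g_q(r,z')|^2\prec\Big(1+\frac Hq\Big)\sum_b\frac{(q,b^2)}qP_b^2\qquad(\Im z'=y).
\end{equation}

Let $\beta_0=1/(2TX^{1/2})$, and let $\mathfrak M\subset\RR/\ZZ$ be the union of the arcs $|x-r/q|\leq\beta_0$ with $q\leq T$. On such an arc $y/(q|z'|)^2>1$, so $r/q$ is the cusp which appears in \eqref{phi0}. The integral of $|z'|^{-2}$ is $O(1/\beta_0)$ over $|\Re z'|>\beta_0$, and $O(X)$ over the whole line. We use the first bound for $q\leq T$ and the second for $T<q\leq2X^{1/2}$. By \eqref{gq}, the integral of $|\Phi^0|^2$ outside $\mathfrak M$ is $\prec(H/\beta_0+X)\sum_bP_b^2\prec\mathcal W$. Hence
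\begin{equation}\label{l2}
\int_0^1|\Phi-\bd 1_{\mathfrak M}\Phi^0|^2dx\prec\mathcal W .
\end{equation}

For $X<n\leq3X$ we have $|e(-nz)|\ll1$, and
$$\int_0^1(\Phi-\bd 1_{\mathfrak M}\Phi^0)(z)\,e(-nz)\,dx=\sum_{b,f}p_f\,(\tilde r_f-\mathcal J\Sf_f)(n+h_b),$$
where
$$\mathcal J(m)=\frac i{2\pi}\int_{-\beta_0+iy}^{\beta_0+iy}e(-mz')\frac{dz'}{z'}=1+O(TX^{-1/2})\qquad(m\asymp X).$$
Indeed, the integral over the whole line is 1 by the residue theorem, and the tails are bounded by partial integration. By \eqref{gauss} we have $\Sf_f\prec T$. So replacing $\mathcal J$ by 1 produces an error whose squares sum to $\prec T^4H\sum_bP_b^2\prec\mathcal W$, because $X\geq T^4$. The proposition now follows from \eqref{l2} and Bessel's inequality.
\end{proof}

The term $X^{1/2}T^2H$ is what limits $T$ to $N^{1/6}$ in the next lemma.

\begin{lem}\label{minor}
We have $\sum_{N<n\leq2N}|\Rc^U(n)-\Mc(n)|^2\prec N/M$.
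\end{lem}

\begin{proof}
We have $\Rc^U(n)-\Mc(n)=\sum_{u\leq U}\mu(u)\sum_{d|n}\mu(d)\,\mathcal E_{d,u}(n)$, where
$$\mathcal E_{d,u}(n)=\EE\Big[\nu(b)\,\bd 1_{d|b}\,\bd 1_{u^2|n+b}\,(\tilde r_f-\Sf_f)\Big(\frac{n+b}{u^2}\Big)\Big].$$
Fix $0\leq j<u^2$, and consider $n=u^2n'-j$. Only the values $b=j+u^2h_b$ contribute, and then $(n+b)/u^2=n'+h_b$. We apply Proposition \ref{var} to those of them which are divisible by $d$, with $X=N/u^2\geq T^5$ and $H=T/u^2$. The weight $p_f$ is $\nu(b)$ times the probability of the class $f$.

When we sum over $j$ and $d$, each class is counted $\prec1$ times. By Lemma \ref{ens}(2) we have $T\sum_fp_f^2\prec M^{-1}$. Therefore
$$\sum_n\Big|\sum_{d|n}\mu(d)\mathcal E_{d,u}(n)\Big|^2\prec\sum_d\sum_n|\mathcal E_{d,u}(n)|^2\prec\Big(\frac N{u^2}+\frac{N^{1/2}T^3}{u^3}\Big)\frac1M\ll\frac N{u^2M}.$$
Minkowski's inequality in $u$ completes the proof.
\end{proof}

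\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
For $n\in(N,2N]$ with $n\equiv\kappa_1(\bd r)\pmod8$, we have
$$\Rc(n)=\sum_{k\leq K_0}\Mc_k(n)+\sum_{K=2^iK_0\leq T^3}Z_K(n)+(\Rc^U-\Mc)(n)+(\Rc-\Rc^U)(n).$$
The first sum is $\gg(\log\log N)^{-2}$ by Lemma \ref{major}. By Lemma \ref{moments}, Lemma \ref{minor} and \eqref{tail}, there is a set of $\prec N/M$ integers outside which each of the other $O(\log N)$ terms is at most $(\log N)^{-2}$ in absolute value. For the remaining $n$ we have $\Rc(n)\gg(\log\log N)^{-2}$.

Fix such an $n$. We have $r_f(n+b)\prec1$, so by Lemma \ref{ens}(2) each class contributes $\prec M^{-1}$ to $\Rc(n)$. Hence $\gg_\varepsilon MN^{-\varepsilon}$ classes of the ensemble represent the corresponding $n+b$ primitively. Distinct classes come from distinct circles $C_2$, since two sextuples of the orbit with the same $C_2$ differ by an element of $\Hc$. By Lemma \ref{forms}(2), each of these circles touches a circle of curvature $n$. That circle lies inside $G$, because $C_2$ does and the sides of $G$ have curvature $O(T)$. A circle touches at most six larger circles with disjoint interiors, so
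$$\mathcal N_G(n)\gg_\varepsilon MN^{-\varepsilon}.$$

Given $\epsilon$, choose $\delta_1$ close to $\delta$ and $\epsilon_1$ small. Then \eqref{M} gives $M\gg R^{-\delta}N^{\eta-\epsilon/2}$. This proves the required bound for one residue class in the range $(N,2N]$, as soon as $N$ is large in terms of $\epsilon$. The bound is trivial for bounded $N$, and also when $M<1$. It remains to sum over the six choices of $C_1$ and over dyadic ranges.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor} and Theorem \ref{simul}]
Each of the inequalities
$$\eta>\frac1{18},\qquad\eta>\frac{\delta}{24},\qquad\eta>\frac{\delta+2}{60}$$
is equivalent to $\delta>\frac43$. The first two give the corollary.

For Theorem \ref{simul}, put $R=N^{1/60}$. Label the sextuple of a gap $G$ so that its sides are $C_1,C_2,C_3$. Then the quadruple determines both $A_\PC$ and the function $\mathcal N_G$. Equation \eqref{cone} has $O(R^{2+\epsilon})$ integer solutions of norm $O(R)$, as one sees by fixing $t_3$ and $w$. By Theorem \ref{main}, the exceptional sets of all gaps of size at most $R$ together contain $O(R^{\delta+2}N^{1-\eta+2\epsilon})$ integers. By the third inequality this is $O(N^{1-c})$.
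\end{proof}

\end{document}
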